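\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\bt}{\bar{\theta}}
\newcommand{\bu}{\bar{u}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Uniqueness for SQG fronts beyond patch solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'ordoba, C\'ordoba and Gancedo proved that two SQG patches with $C^{2,\delta}$ boundaries and the same initial datum coincide. We extend their theorem to bounded, compactly supported solutions which need not be piecewise constant. We require that, on every disc, the oscillation of the temperature multiplied by the oscillation of the direction of its gradient be at most $L(t)$ times the radius, with $L$ integrable in time. This condition is scale invariant. It covers patches with several temperatures, monotone fronts with arbitrary profile, Lipschitz solutions, and the whole intermediate range of $C^\alpha$ temperatures with $C^{1-\alpha}$ direction. Such a solution is unique and stable among all entropy solutions and among all weak solutions of bounded variation, and it is the vanishing viscosity limit.
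\end{abstract}

\section{Introduction}

The surface quasi-geostrophic equation (SQG) governs the temperature at the boundary of a rapidly rotating stratified fluid. Since the work of Constantin, Majda and Tabak \cite{CMT} it has also served as a two dimensional model for the 3D Euler equation. With a suitable unit of time it is given by
\begin{equation}\label{sqg}
\theta_t+u\cdot\nabla\theta=0,\qquad u=K*\theta,\qquad K(x)=\mathrm{p.v.}\,\frac{x^\perp}{|x|^3},
\end{equation}
for $x\in\R^2$, so that $u$ is a multiple of $(-R_2\theta,R_1\theta)$, with $R_j$ the Riesz transforms. By a \emph{weak solution} with datum $\theta_0\in L^1\cap L^\infty$ we always mean a function $\theta\in L^\infty(0,T;L^1\cap L^\infty)$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^2}\theta\,(\phi_t+u\cdot\nabla\phi)\,dxdt+\int_{\R^2}\theta_0\,\phi(x,0)\,dx=0
\end{equation}
for all $\phi\in C_c^\infty(\R^2\times[0,T))$. Weak solutions exist for all time \cite{Resnick}. Their velocity may be unbounded, and Yudovich's uniqueness proof for 2D Euler \cite{Y} does not apply to them.

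Uniqueness is known in two situations, which have been treated by unrelated methods. In the first one the \emph{size} of $\nabla\theta$ is controlled. The Lipschitz case is classical, and conditions on the mean oscillation of $\nabla\theta$ are studied in \cite{AB,IKKL}.

In the second one $\theta$ is a patch: it equals $\theta^1$ in a bounded domain $D(t)$ and $\theta^2$ outside, and we may subtract a constant so that $\theta^2=0$. Now $\nabla\theta$ is a singular measure and the velocity diverges on $\p D(t)$, but the \emph{direction} of $\nabla\theta$ is controlled. Rodrigo \cite{Rodrigo} solved the contour equation in $C^\infty$, and Gancedo \cite{G} constructed patches with $H^3$ boundary. C\'ordoba, C\'ordoba and Gancedo \cite[Theorem 1.2]{CCG} proved that a patch of class $C([0,T];C^{2,\delta})\cap C^1([0,T];C^1)$ satisfying the arc-chord condition is the only patch solution of that class with its initial datum. Existence and uniqueness were later obtained for $H^{2+s}$ patches, $s>0$, by Gancedo, Nguyen and Patel \cite{GNP}, and for $H^2$ patches by Chen and Sun \cite{CS}. See \cite{AA} for fronts given by graphs. In all these results both solutions are patches with regular boundaries, and the proof compares two parameterizations.

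For the generalized SQG equations with a velocity more regular than \eqref{sqg}, uniqueness of patches is proved in \cite{KYZ,Luo,JZ1,CS}. For those equations Jeon and Zlato\v{s} \cite{JZ2} have also obtained well-posedness for H\"older continuous solutions with $H^2$ level sets. Their range of parameters does not include SQG.

In this paper we show that only the \emph{product} of size and direction needs to be controlled. Let $f\in L^\infty(\R^2)$ and let $B=B(x,\rho)$ be an open disc. We write $O_f(x,\rho)$ for the essential oscillation of $f$ on $B$. We write $\sigma_f(x,\rho)$ for the infimum of the numbers $s\in(0,1)$ for which there is a unit vector $e$ with
\begin{equation}\label{cone}
s\,\p_ef+\p_{e^\perp}f\geq0\quad\mbox{and}\quad s\,\p_ef-\p_{e^\perp}f\geq0\quad\mbox{in }\mathcal{D}'(B),
\end{equation}
and we put $\sigma_f(x,\rho)=1$ if there is no such $s$. Thus $\sigma_f$ measures the opening of the narrowest cone containing the values of $\nabla f$ on $B$. The quantity that governs uniqueness is
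\begin{equation}\label{bracket}
[f]=\sup_{x\in\R^2,\ \rho>0}\frac{\sigma_f(x,\rho)\,O_f(x,\rho)}{\rho}.
\end{equation}
The integral $\int[\theta(t)]dt$ is invariant under all the scalings $\theta\mapsto c\,\theta(\lambda x,c\lambda t)$ of \eqref{sqg}.

If $\nabla f=N|\nabla f|$ is a measure, then $\sigma_f(x,\rho)$ is at most twice the oscillation of the unit vector $N$ on $B\cap\operatorname{supp}\nabla f$. Together with $\sigma_f\leq1$, this shows that $[f]$ is finite in each of the following cases.
\begin{itemize}
\item[(a)] $f=\sum_{j=1}^mc_j1_{D_j}$, where the $c_j$ have arbitrary signs and the $\p D_j$ are disjoint closed $C^{1,1}$ curves satisfying the arc-chord condition. The domains may be nested.
\item[(b)] $f=G\circ\Phi$, where $G$ is any bounded monotone function, $\Phi\in C^{1,1}$, and $|\nabla\Phi|\geq c>0$ on $\Phi^{-1}(\operatorname{supp}G')$. The bound is proportional to the oscillation of $G$. The profile may have infinitely many jumps or a Cantor part, and the front may be arbitrarily thin.
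\item[(c)] $f\in C^\alpha\cap BV$ and $N$ is $C^{1-\alpha}$ on the support of $\nabla f$, for some $0<\alpha<1$.
\item[(d)] $f$ is Lipschitz, with no condition on its level sets. Here $[f]\leq2\|\nabla f\|_{L^\infty}$.
\end{itemize}
In general the balance between the two factors in \eqref{bracket} may change with the point, the scale and the time.

The second solution will not be required to have any regularity. Following Kruzhkov \cite{Kr}, we call a weak solution $\bt$, with velocity $\bu=K*\bt$, an \emph{entropy solution} if
\begin{equation}\label{entropy}
\int_0^T\!\!\int_{\R^2}\beta(\bt)(\phi_t+\bu\cdot\nabla\phi)\,dxdt+\int_{\R^2}\beta(\bt_0)\,\phi(x,0)\,dx\geq0
\end{equation}
for every convex $\beta:\R\to\R$ and every nonnegative $\phi\in C_c^\infty(\R^2\times[0,T))$. Renormalized solutions satisfy \eqref{entropy} with equality. So does any patch solution whose datum takes the same two values, however rough its boundary, because $\beta(\bt)$ is then an affine function of $\bt$.

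Our main result is the following.

\begin{thm}\label{main}
Let $\theta$ be a weak solution of \eqref{sqg} which vanishes for $|x|>R$. Assume that
\begin{equation}\label{H}
[\theta(t)]\leq L(t)\quad\mbox{for a.e. }t,\qquad\mbox{where}\quad 1\leq L\in L^1(0,T).
\end{equation}
Then every entropy solution $\bt$ with $\bt_0=\theta_0$ coincides with $\theta$. More generally, every entropy solution satisfies, for a.e. $t\in(0,T)$,
\begin{equation}\label{stab}
\|\bt(t)-\theta(t)\|_{L^1}^2\leq CL(t)\,\|\bt_0-\theta_0\|_{L^1}^{\gamma},\qquad \gamma=\exp\Big(-C\int_0^TL\,dt\Big).
\end{equation}
The constant $C$ depends only on $R$ and on a bound $M$ for the $L^1$ and $L^\infty$ norms of the two solutions.

Furthermore, let $\theta_\nu\in L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)$ solve \eqref{sqg} with right hand side $\nu\Delta\theta_\nu$ and datum $\theta_0$. Then $\theta_\nu\to\theta$ in $L^2(0,T;L^1)$ as $\nu\to0^+$.
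\end{thm}

By example (a), this contains \cite[Theorem 1.2]{CCG}. It removes the time regularity of the first contour, every assumption on the second one, and the requirement that the temperature take two values. By example (b), the estimate \eqref{stab} for a smooth monotone front $G\circ\Phi$ does not depend on its width, while the exponential rate in the classical energy estimate is the inverse of the width. Thin smooth fronts are constructed in \cite{FR}.

Radial functions, which are steady, give simple examples that are neither piecewise constant nor locally monotone. Let $G$ be even, bounded and compactly supported, with oscillation at most $L|I|$ on every interval $I$ where it fails to be monotone, and let $\theta_0=G(|x|)$. If $|x|<2\rho$, then $O_{\theta_0}(x,\rho)\leq6L\rho$. If $|x|\geq2\rho$, then either $O_{\theta_0}\leq2L\rho$, or $\sigma_{\theta_0}\leq C\rho/|x|$ and $O_{\theta_0}\leq4L|x|$. Hence $[\theta_0]\leq CL$, and each such datum has exactly one entropy solution for all time.

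The entropy condition can be dropped in a linear space of Onsager critical regularity. Let $\mathcal{B}=B^{1/3}_{3,\infty}(\R^2)$, with norm
$$
\|f\|_{\mathcal B}=\|f\|_{L^3}+\sup_{z\neq0}|z|^{-1/3}\|f(\cdot+z)-f\|_{L^3},
$$
and let $X$ be the closure of $BV\cap L^\infty$ in $\mathcal{B}$. This space contains $B^s_{3,\infty}$ for every $s>1/3$, as well as all patches of finite perimeter.

\begin{thm}\label{uncond}
Let $\bt$ be a weak solution such that $\bt(t)\in X$ for a.e. $t$ and $\int_0^T\|\bt\|_{\mathcal B}^3dt<\infty$. Then \eqref{entropy} holds with equality, and so Theorem \ref{main} applies to $\bt$. This includes every weak solution in $L^1(0,T;BV)$, and in particular every compactly supported weak solution satisfying \eqref{H}.
\end{thm}

Two questions are left open. We do not know whether Theorem \ref{main} holds for all bounded weak solutions $\bt$. Also, for a patch, condition \eqref{H} asks for curvature in $L^1_tL^\infty_x$. We do not know whether the general $H^2$ patches of \cite{CS} are unique among entropy solutions.

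The proof of Theorem \ref{main} uses no parameterization. We measure how far one has to move from $x$ before $\theta$ reaches the value $\bt(x)$. The resulting functional behaves like $\|\bt-\theta\|_{L^2}^2$ where $\theta$ is smooth with nonzero gradient. For a patch it is the $L^1$ norm of $\bt-\theta$ weighted by the distance to the front, truncated at one. Weights of this kind appear in mean curvature flow \cite{ATW}, in the stability of the circular vortex patch \cite{SV} and in two-phase flows \cite{FH}. A related distance between curves is used in \cite{JZ1}.

That a regular direction field depletes the nonlinearity was discovered, in the study of blow-up, in \cite{CF,CMT}. Regularity of the direction was traded against size for Navier--Stokes in \cite{BB}. Here that trade is made on every dyadic square. We close the estimate with Yudovich's optimization of the Lebesgue exponent.

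Section 2 contains the estimates at a fixed time. Theorem \ref{main} is proved in Section 3 and Theorem \ref{uncond} in Section 4.

\section{An appropriate regularization and commutator estimate}

In this section and the next, $C$ denotes constants depending only on $R$ and $M$. We fix a smooth radial $\varphi\geq0$, supported in the unit disc and with integral one. We write $\varphi_\ep=\ep^{-2}\varphi(\cdot/\ep)$ and $f^\ep=\varphi_\ep*f$.

We also fix a smooth radial $\psi$, supported in the unit disc and equal to one on $B(0,1/2)$. Since $K=\nabla^\perp(-1/|x|)$, we set
$$
k_{\leq\rho}(x)=-\frac{\psi(x/\rho)}{|x|},\qquad k_\rho=k_{\leq\rho}-k_{\leq\rho/2},
$$
$$
K_{\leq\rho}=\nabla^\perp k_{\leq\rho},\qquad K_\rho=\nabla^\perp k_\rho,\qquad K_\infty=K-K_{\leq1}.
$$
The kernels $K_{\leq\rho}$, $K_\rho$ and $K_\infty$ are odd. The first two are supported in $B(0,\rho)$ and the last one is bounded. Moreover
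\begin{equation}\label{kernels}
|\nabla^jk_\rho|\leq C\rho^{-1-j}\quad(j=0,1,2),\qquad \|\nabla(K-K_{\leq\rho})\|_{L^1}\leq C/\rho .
\end{equation}
We will use the Calder\'on--Zygmund inequality \cite[Chapter II]{Stein} in the form
\begin{equation}\label{CZ}
\|K*g\|_{L^p}+\|K_{\leq\rho}*g\|_{L^p}\leq Cp\,\|g\|_{L^p},\qquad 2\leq p<\infty,\quad\rho>0.
\end{equation}
Sums in $\rho$ run over $1,\frac12,\frac14,\dots$ For $f\in C_c^\infty$ we have $K*f=K_\infty*f+\sum_\rho K_\rho*f$, with uniform convergence.

We omit the subscript in $O_f$ and $\sigma_f$ when $f$ is clear. Both quantities increase with the disc. If $f$ is smooth, each disc has a unit vector $e$ such that
\begin{equation}\label{dir}
\big|\nabla f-|\nabla f|\,e\big|\leq2\sigma(x,\rho)|\nabla f|\qquad\mbox{on }\overline{B}(x,\rho).
\end{equation}
This is trivial if $\sigma=1$. Otherwise it follows from \eqref{cone} and the compactness of the unit circle.

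The quantity $[f]$ is not subadditive, but it is stable under mollification.

\begin{lemma}\label{moll}
For $f\in L^\infty$ and $\ep>0$ we have $[f^\ep]\leq C[f]$.
\end{lemma}

\emph{Proof:} If $f$ satisfies \eqref{cone} in $B(x,\rho+\ep)$, then $f^\ep$ satisfies it in $B(x,\rho)$. Hence $\sigma_{f^\ep}(x,\rho)\leq\sigma_f(x,\rho+\ep)$. On $B(x,\rho)$ we have $|\nabla f^\ep|\leq C\ep^{-1}O_f(x,\rho+\ep)$, and therefore
$$
O_{f^\ep}(x,\rho)\leq\min\{1,C\rho/\ep\}\,O_f(x,\rho+\ep).
$$
The product of the two bounds is at most $\min\{1,C\rho/\ep\}(\rho+\ep)[f]\leq C\rho[f]$.\fin

The next lemma takes the place of the bound for the area of a tubular neighborhood of a curve.

\begin{lemma}\label{tube}
Let $f$ be smooth with $[f]\leq L$. There is an absolute constant $C_1$ such that the quantity $A(x,\rho)=C_1\rho\,(O(x,6\rho)+L\rho)$ satisfies, for $0<h\leq\rho$,
\begin{equation}\label{tube1}
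\int_{B(x,\rho)}O(y,h)\,dy\leq hA(x,\rho),\qquad\int_{B(x,\rho)}|\nabla f|\,dy\leq A(x,\rho).
\end{equation}
Moreover, for every $\lambda>0$,
\begin{equation}\label{tube2}
\sigma(x,\lambda)A(x,\rho)\leq CL\rho\,(\rho+\lambda).
\end{equation}
\end{lemma}

\emph{Proof:} Inequality \eqref{tube2} follows from $\sigma\leq1$ and from \eqref{bracket} on the disc of radius $\max\{\lambda,6\rho\}$. The second inequality in \eqref{tube1} follows from the first one as $h\to0$, since $O(y,h)/h\to2|\nabla f(y)|$.

To prove the first one, associate to a square $Q$ of side $\ell$ the concentric disc $Q^*$ of radius $3\ell$. We write $O(Q^*)$ and $\sigma(Q^*)$ for the two quantities on this disc, and we call $Q$ flat if $\sigma(Q^*)<1$.

Suppose that $Q$ is flat and $\ell\geq h$. By \eqref{cone}, $f$ is nondecreasing in $Q^*$ along every direction making an angle at most $\pi/4$ with some unit vector $e$. For $y\in Q$ and $y'\in B(y,h)$ this gives
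$$
f(y-2he)\leq f(y')\leq f(y+2he),
$$
since the three points lie in $Q^*$ and the angles involved are at most $\pi/6$. The squares $Q\pm2he$ have the same area, and their symmetric difference has area at most $Ch\ell$. Consequently
\begin{equation}\label{flat}
\int_QO(y,h)\,dy\leq\int_Q\big(f(y+2he)-f(y-2he)\big)dy\leq Ch\ell\,O(Q^*).
\end{equation}

Now let $Q$ have center $x$ and side $2\rho$. If it is flat, \eqref{flat} is the desired bound. If not, divide it into four equal squares, and keep dividing every square which is not flat and has side at least $2h$. We obtain a finite partition of $Q$ into squares $Q'$ with sides $\ell'\geq h$.

If $Q'$ is not flat, then $\ell'<2h$ and $O(Q'^*)\leq3L\ell'\leq6Lh$ by \eqref{bracket}. If $Q'$ is flat, its parent $Q''$ is not, so $O(Q'^*)\leq O(Q''^*)\leq6L\ell'$, and we apply \eqref{flat}. In both cases $\int_{Q'}O(y,h)dy\leq CLh|Q'|$. The sum over the partition is at most $CLh\rho^2$.\fin

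If in addition $f$ is supported in $B(0,R+1)$, $|f|\leq M$ and $L\geq1$, the choice $x=0$, $\rho=R+2$ gives
\begin{equation}\label{global}
\|\nabla f\|_{L^1}\leq CL,\qquad\int_{\R^2}O(y,h)\,dy\leq CLh\quad\mbox{for }0<h\leq1.
\end{equation}

Next we show that, in the direction normal to a level curve, each dyadic piece of the velocity behaves like a Lipschitz function.

\begin{lemma}\label{normal}
Let $f\in C_c^\infty$ with $[f]\leq L$, and let $u_\rho=K_\rho*f$. If $|x-y|\leq h$, then
$$
|u_\rho(y)\cdot\nabla f(y)|\leq CL\rho\,|\nabla f(y)|,\qquad
|(u_\rho(x)-u_\rho(y))\cdot\nabla f(y)|\leq CLh\,|\nabla f(y)|.
$$
\end{lemma}

\emph{Proof:} We may assume $\nabla f(y)\neq0$. With the constant vector $n=\nabla f(y)/|\nabla f(y)|$ we have $u_\rho\cdot n=k_\rho*(n\cdot\nabla^\perp f)$. By \eqref{dir}, on any closed disc containing $y$ we have $|n\cdot\nabla^\perp f|\leq4\sigma|\nabla f|$, where $\sigma$ refers to that disc. Thus \eqref{kernels} and Lemma \ref{tube} give
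$$
|u_\rho(x)\cdot n|\leq C\rho^{-1}\sigma(x,\rho+h)A(x,\rho)\leq CL(\rho+h).
$$
For $x=y$ and $h=0$ this is the first inequality. It also gives the second one when $\rho\leq h$. When $\rho>h$ we use instead that, on the segment joining $x$ and $y$,
$$
|\nabla(u_\rho\cdot n)|\leq C\rho^{-2}\sigma(y,2\rho)A(y,2\rho)\leq CL.
$$
This completes the proof.\fin

The following commutator estimate shows that a mollified solution solves the equation up to a small error in the speed of its level curves and a small source.

\begin{prop}\label{comm}
Let $f$ be compactly supported, with $|f|\leq M$ and $[f]\leq L$, $L\geq1$. Let $u=K*f$, let $\ep\leq1/2$ be dyadic, and put $\kappa=L\ep\log(1/\ep)$. Then $r=u^\ep\cdot\nabla f^\ep-\dv(uf)^\ep$ satisfies at every point
\begin{equation}\label{commest}
|r|\leq C\kappa\,|\nabla f^\ep|+CL\min\{1,\kappa\}.
\end{equation}
\end{prop}

\emph{Proof:} For fixed $\ep$ and $x$, both $r(x)$ and $\nabla f^\ep(x)$ depend continuously on $f\in L^2$. By Lemma \ref{moll} we may therefore assume that $f$ is smooth. We write $u_\rho=K_\rho*f$ and $u_\infty=K_\infty*f$. By \eqref{kernels}, $|\nabla u_\infty|\leq C$.

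Suppose first that $\sigma(x,\ep)<1$. Then $|\nabla f|\leq\sqrt2\,\p_ef$ on $B(x,\ep)$ for some unit vector $e$, and so $|\nabla f|^\ep(x)\leq\sqrt2\,|\nabla f^\ep(x)|$. Since $\dv u=0$,
$$
r(x)=\int\varphi_\ep(x-y)\,(u^\ep(x)-u(y))\cdot\nabla f(y)\,dy.
$$
For $y\in B(x,\ep)$ we have
$$
|(u_\rho^\ep(x)-u_\rho(y))\cdot\nabla f(y)|\leq C\min\{L\ep,\ L\rho+\rho/\ep\}\,|\nabla f(y)|.
$$
The first bound is an average of the second inequality of Lemma \ref{normal} with $h=2\ep$. The second bound uses the first inequality of that lemma and $|u_\rho^\ep|=|k_\rho*\nabla^\perp f^\ep|\leq C\rho/\ep$. We use the first bound for $\rho\geq\ep^2$ and the second for $\rho<\ep^2$. Adding the contribution of $u_\infty$, we get
$$
|r(x)|\leq C\kappa\,|\nabla f|^\ep(x)\leq C\kappa\,|\nabla f^\ep(x)|.
$$

Suppose now that $\sigma(x,\ep)=1$. Then $O(x,\rho)\leq\min\{L\rho,2M\}$ for all $\rho\geq\ep$. This time we write
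$$
r(x)=-\int\nabla\varphi_\ep(x-y)\cdot(u(y)-u^\ep(x))\,(f(y)-f(x))\,dy,
$$
so that $|r(x)|$ is at most $CL$ times the mean oscillation of $u$ on $B(x,\ep)$. On that disc
$$
K_{\leq\ep}*f=K_{\leq\ep}*\big((f-f(x))1_{B(x,2\ep)}\big),
$$
and by \eqref{CZ} with $p=2$ the mean of its modulus is at most $CO(x,2\ep)$. For $\rho>\ep$ we have $|\nabla u_\rho|\leq C\rho^{-1}O(x,2\rho)$ on the same disc. Hence the mean oscillation of $u$ is at most
$$
C\ep+C\sum_{\rho\geq\ep}\min\{L\ep,\ep/\rho\}\leq C\min\{1,\kappa\},
$$
which gives \eqref{commest}.\fin

\section{Uniqueness for the SQG front problem}

\emph{Proof of Theorem \ref{main}:} Fix a dyadic $\ep\leq1/2$ and set
$$
f=\theta^\ep,\qquad w=K*f,\qquad\om=\bt-f,\qquad v=K*\om=\bu-w.
$$
From now on $O$, $\sigma$ and $A$ refer to $f(\cdot,t)$. By Lemma \ref{moll}, the results of Section 2 apply to this function for a.e. $t$, with $CL(t)$ in place of $L$. The constants $C$ below do not depend on $\ep$.

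By \eqref{weak}, $f$ is Lipschitz in time with values in every Sobolev space $H^k$, and $f(0)=\theta_0^\ep$. Hence, for a.e. $t$, it is differentiable at $(y,t)$ for every $y\in\R^2$, with
\begin{equation}\label{eqf}
f_t+w\cdot\nabla f=r.
\end{equation}
Here $r$ is the commutator of Proposition \ref{comm} for $\theta(t)$. Both $f$ and $r$ vanish outside $B(0,R+1)$.

\medskip
\emph{The functional.} For $-1\leq h\leq1$ define
$$
S(x,t,h)=\max_{|z|\leq1}f(x+hz,t)\quad\mbox{if }h\geq0,\qquad
S(x,t,h)=\min_{|z|\leq1}f(x+hz,t)\quad\mbox{if }h\leq0.
$$
This function is Lipschitz in $(x,t,h)$ and nondecreasing in $h$. It equals $f$ at $h=0$ and vanishes for $|x|\geq R+2$.

Take a point of differentiability of $S$ with $h\neq0$, at a time when \eqref{eqf} holds. Let the extremum be attained at $z$, and put $y=x+hz$. The function $S(x',t',h')-f(x'+h'z,t')$ has a local extremum at $(x,t,h)$, so its derivatives vanish there. The choice of $z$ gives $\nabla f(y,t)\cdot(z'-z)\leq0$ for all $|z'|\leq1$, that is, $z\cdot\nabla f(y,t)=|\nabla f(y,t)|$. Therefore, almost everywhere,
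\begin{equation}\label{derS}
S_t=f_t(y,t),\qquad\nabla S=\nabla f(y,t),\qquad S_h=|\nabla f(y,t)|,\qquad|x-y|\leq|h|.
\end{equation}

The quantity that we estimate is
$$
E(t)=\int_{\R^2}\eta(x,t)\,dx,\qquad\eta=\int_{-1}^1\big((\bt-S)\sgn h\big)_+\,dh.
$$
For fixed $(x,t)$ let $H=\{h\in(-1,1):h(\bt-S)>0\}$. This set is empty if $\om=0$. Otherwise it is an interval with an endpoint at $0$, on which $\sgn h=\sgn\om$. For $0<\lambda\leq1$ put
$$
\om_{\leq\lambda}=\sgn\om\int_{H\cap[-\lambda,\lambda]}S_h\,dh,\qquad
W_{\leq\lambda}=\sgn\om\int_{H\cap[-\lambda,\lambda]}\nabla S\,dh,
$$
and let $\om_\rho=\om_{\leq\rho}-\om_{\leq\rho/2}$ and $W_\rho=W_{\leq\rho}-W_{\leq\rho/2}$.

If $\om>0$, then $\om_{\leq\lambda}=\min\{\bt,S(x,t,\lambda)\}-f$ and $\om-\om_{\leq\lambda}=(\bt-S(x,t,\lambda))_+$. The case $\om<0$ is symmetric. Thus $\eta=\int_0^1|\om-\om_{\leq\lambda}|d\lambda$, with a nonincreasing integrand. It follows that
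\begin{equation}\label{basic1}
|W_{\leq\lambda}|\leq|\om_{\leq\lambda}|\leq\min\{|\om|,O(x,\lambda)\},\qquad
|\om-\om_{\leq\lambda}|\leq\frac{\eta}{\lambda},\qquad\eta\leq|\om|,
\end{equation}
and, by Fubini's theorem,
\begin{equation}\label{basic2}
\int_HS_h\,dh\leq|\om|,\qquad\frac12\sum_\rho\rho\,|\om_\rho|\leq\int_H|h|S_h\,dh\leq\eta.
\end{equation}

By \eqref{basic1} we have $|\om|\leq O(\cdot,\lambda)+\eta/\lambda$. Hence \eqref{global} gives $\|\om\|_{L^1}\leq CL\lambda+E/\lambda$ for $\lambda\leq1$. The same bound holds for $\lambda>1$ because $\|\om\|_{L^1}\leq2M$. Optimizing in $\lambda$, we obtain
\begin{equation}\label{coer}
\|\om\|_{L^1}^2\leq CLE,\qquad E\leq\|\om\|_{L^1}\leq2M.
\end{equation}

\medskip
\emph{Evolution of the functional.} Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$, $\beta'\leq1$ and $\beta''$ compactly supported. Then
\begin{equation}\label{repr}
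\beta(s-S)=\int_\R(s-c)_+\,\beta''(c-S)\,dc.
\end{equation}
By approximation, \eqref{entropy} holds for nonnegative Lipschitz test functions with compact support. For fixed $h>0$ we apply it with the entropy $(s-c)_+$ and the test function $\beta''(c-S)\phi$, and we integrate in $c$. By \eqref{repr} and its derivative with respect to $S$,
$$
\iint\Big(\beta(\bt-S)(\phi_t+\bu\cdot\nabla\phi)-\phi\,\beta'(\bt-S)(S_t+\bu\cdot\nabla S)\Big)dxdt
+\int\beta(\bt_0-S)\,\phi\,\Big|_{t=0}dx\geq0.
$$
For $h<0$ the entropies $(c-s)_+$ give the corresponding inequality for $\beta(S-\bt)$.

We let $\beta(s)\to s_+$, with $\beta'(s)\to1_{\{s>0\}}$ pointwise, and integrate in $h$. Then we let $\phi$ tend to the characteristic function of $\R^2\times[0,t]$, which is allowed since $\eta\bu\in L^\infty(0,T;L^1)$. For a.e. $t$ the result is
\begin{equation}\label{evol}
E(t)\leq\|\bt_0-\theta_0^\ep\|_{L^1}+\int_0^tI\,dt',\qquad
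I=-\int_{\R^2}\sgn\om\int_H(S_t+\bu\cdot\nabla S)\,dhdx.
\end{equation}

From \eqref{eqf} and \eqref{derS} we find
$$
S_t+\bu\cdot\nabla S=r(y)+(w(x)-w(y))\cdot\nabla f(y)+v(x)\cdot\nabla S.
$$
With a measurable choice of $y$, this gives $I\leq I_1+I_2+I_3$, where
$$
I_1=\int\!\!\int_H|r(y)|\,dhdx,\qquad
I_2=\int\!\!\int_H|(w(x)-w(y))\cdot\nabla f(y)|\,dhdx,
$$
and
$$
I_3=\Big|\int W_{\leq1}\cdot K*\om\,dx\Big|.
$$

\medskip
\emph{The terms $I_1$ and $I_2$.} Let $\kappa=L(t)\ep\log(1/\ep)$. Proposition \ref{comm} and \eqref{derS} give
$$
|r(y)|\leq C\kappa S_h+CL\min\{1,\kappa\}1_{\{|x|\leq R+2\}}.
$$
By \eqref{basic2} and dominated convergence,
\begin{equation}\label{I1}
\int_0^TI_1\,dt\leq a_\ep:=C\int_0^T\big(\kappa+L\min\{1,\kappa\}\big)dt\longrightarrow0\quad\mbox{as }\ep\to0.
\end{equation}

In $I_2$ we decompose $w=K_\infty*f+\sum_\rho w_\rho$, with $w_\rho=K_\rho*f$. The first piece is Lipschitz with constant $C$, so it contributes at most $CE$ by \eqref{basic2}. For the others, Lemma \ref{normal} gives
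$$
|(w_\rho(x)-w_\rho(y))\cdot\nabla f(y)|\leq\min\big\{CL|h|,\ CL\rho+|w_\rho(x)|\big\}\,S_h.
$$
The integral of the first bound is at most $CLE$. The integral of the second one is at most
$$
CL\rho\,\|\om\|_{L^1}+\|\om\|_{L^\infty}\|k_\rho\|_{L^1}\|\nabla f\|_{L^1}\leq CL\rho,
$$
by \eqref{basic2}, \eqref{kernels} and \eqref{global}. Therefore
\begin{equation}\label{I2}
I_2\leq CE+CL\sum_\rho\min\{E,\rho\}.
\end{equation}

\medskip
\emph{The term $I_3$.} This is the quadratic term. Let $p\geq2$ and $q=p/(p-1)$, and define
$$
P_\rho=\int W_{\leq\rho}\cdot K_{\leq\rho}*\om_{\leq\rho}\,dx.
$$
Then $I_3\leq I_{3,1}+I_{3,2}+|P_1|$, where
$$
I_{3,1}=\Big|\int W_{\leq1}\cdot K*(\om-\om_{\leq1})\,dx\Big|,\qquad
I_{3,2}=\Big|\int W_{\leq1}\cdot K_\infty*\om_{\leq1}\,dx\Big|.
$$
In $I_{3,1}$ we move $K$ onto $W_{\leq1}$ and use \eqref{CZ} and \eqref{basic1}. In $I_{3,2}$ we use \eqref{coer}. This gives
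\begin{equation}\label{I312}
I_{3,1}\leq Cp\,\|\om\|_{L^p}\|\om-\om_{\leq1}\|_{L^q}\leq CpE^{1/q},\qquad
I_{3,2}\leq C\|\om\|_{L^1}^2\leq CLE.
\end{equation}

Since $f(\cdot,t)\in C_c^\infty$, \eqref{basic1} shows that $W_{\leq\rho}$ and $\om_{\leq\rho}$ tend to zero in $L^2$ as $\rho\to0$. So $P_\rho\to0$, and
$$
P_1=\sum_\rho(P_\rho-P_{\rho/2})=\sum_\rho(J^1_\rho+J^2_\rho),
$$
where
$$
J^1_\rho=\int W_{\leq\rho/2}\cdot K_\rho*\om_{\leq\rho/2}\,dx,\qquad
J^2_\rho=\int\big(W_\rho\cdot K_{\leq\rho}*\tilde\om+\tilde W\cdot K_{\leq\rho}*\om_\rho\big)dx,
$$
with $\tilde\om=\om_{\leq\rho/2}+\frac12\om_\rho$ and $\tilde W=W_{\leq\rho/2}+\frac12W_\rho$. The kernels are odd, so both terms would vanish if $\nabla S$ had a constant direction. We exploit this on each square of side $\rho$.

Tile the plane with squares $Q$ of side $\rho$ and centers $x_Q$, and put
$$
B_Q=B(x_Q,2\rho),\qquad\sigma_Q=\sigma(x_Q,3\rho),\qquad O_Q=O(x_Q,3\rho),\qquad A_Q=A(x_Q,2\rho).
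$$
The discs $B_Q$ have bounded overlap, and $B_Q$ contains the $\rho$-neighborhood of $Q$. By \eqref{bracket} and \eqref{tube2},
\begin{equation}\label{prod}
\sigma_QO_Q\leq CL\rho,\qquad\sigma_QA_Q\leq CL\rho^2.
\end{equation}
By \eqref{dir} and \eqref{derS} there is a unit vector $e_Q$ with $|\nabla S-S_he_Q|\leq2\sigma_QS_h$ for a.e. $x\in B_Q$ and $|h|\leq\rho$. We integrate this in $h$ and use \eqref{basic1}. If $(V,g)$ is any of the pairs $(W_{\leq\rho/2},\om_{\leq\rho/2})$, $(W_\rho,\om_\rho)$, $(\tilde W,\tilde\om)$, we obtain
\begin{equation}\label{align}
|V-g\,e_Q|\leq2\sigma_Q|g|,\qquad|g|\leq|\om_{\leq\rho}|\leq O_Q\qquad\mbox{on }B_Q.
\end{equation}

For $J^1_\rho$ we take $(V,g)=(W_{\leq\rho/2},\om_{\leq\rho/2})$ and symmetrize:
$$
J^1_\rho=\frac12\iint K_\rho(x-x')\cdot\big(V(x)g(x')-V(x')g(x)\big)\,dx'dx.
$$
For $x\in Q$ only points $x'\in B_Q$ contribute. By \eqref{align} the bracket is then at most $4\sigma_Q|g(x)||g(x')|$ in modulus. Hence
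$$
|J^1_\rho|\leq C\rho^{-2}\sum_Q\sigma_Qm_Q^2,\qquad m_Q=\int_{B_Q}|\om_{\leq\rho}|\,dx.
$$
Let $E_Q=\int_{B_Q}\eta\,dx$. From \eqref{basic1} and \eqref{tube1} we get $m_Q\leq\rho A_Q$, and also $m_Q\leq\lambda A_Q+E_Q/\lambda$ for $\lambda\leq\rho$. The first bound extends the second to all $\lambda>0$. Thus
$$
m_Q^2\leq A_Q\min\{4E_Q,\ \rho\,m_Q\}.
$$
Using \eqref{prod} and summing in $Q$, we find
\begin{equation}\label{J1}
|J^1_\rho|\leq CL\min\{E,\rho\}.
\end{equation}

For a vector field $V$ let $K_{\leq\rho}*V$ denote the scalar $\sum_jK^j_{\leq\rho}*V^j$. By oddness,
$$
J^2_\rho=\sum_Q\int_Q\Big((W_\rho-\om_\rho e_Q)\cdot K_{\leq\rho}*\tilde\om-\om_\rho\,K_{\leq\rho}*(\tilde W-\tilde\om\,e_Q)\Big)dx,
$$
because the two terms containing $e_Q$ cancel each other. On $Q$ the convolutions involve only values in $B_Q$. Therefore \eqref{CZ} and \eqref{align} give
\begin{align*}
|J^2_\rho|&\leq Cp\sum_Q\sigma_Q\,\|\om_\rho\|_{L^q(Q)}\|\om_{\leq\rho}\|_{L^p(B_Q)}\\
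&\leq Cp\sum_Q\sigma_QO_Q\,\|\om_\rho\|_{L^1(Q)}^{1/q}\|\om\|_{L^1(B_Q)}^{1/p}
\leq CpL\rho\,\|\om_\rho\|_{L^1}^{1/q}.
\end{align*}
In the last step we used \eqref{prod} and H\"older's inequality in $Q$. H\"older's inequality in $\rho$ and \eqref{basic2} then yield
\begin{equation}\label{J2}
\sum_\rho|J^2_\rho|\leq CpL\Big(\sum_\rho\rho\,\|\om_\rho\|_{L^1}\Big)^{1/q}\Big(\sum_\rho\rho\Big)^{1/p}\leq CpLE^{1/q}.
\end{equation}

\medskip
\emph{Conclusion.} Let $C_0=(1+2M)\exp(2)$. At times when $E>0$ we choose $p=\log(C_0/E)$, which is at least $2$ by \eqref{coer}. Then $E^{1/q}\leq3E$ and $\sum_\rho\min\{E,\rho\}\leq CpE$. At times when $E=0$ we have $\om=0$ and $I=0$. Inserting \eqref{I1}, \eqref{I2}, \eqref{I312}, \eqref{J1} and \eqref{J2} in \eqref{evol}, we arrive at
$$
E(t)\leq b+C\int_0^tL\,E\log\frac{C_0}{E}\,dt',\qquad b=\|\bt_0-\theta_0^\ep\|_{L^1}+a_\ep.
$$
The function $s\log(C_0/s)$ is increasing on $[0,2M]$, which contains the values of $E$. The solution of $F'=CLF\log(C_0/F)$ with $F(0)=b$ is
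$$
F(t)=C_0\,(b/C_0)^{\exp(-C\int_0^tL\,dt')}.
$$
By comparison, $E\leq F$ as long as $F\leq2M$, and the same inequality is trivial when $F>2M$. Since $E\leq C_0$, it follows that $E(t)\leq C_0b^\gamma$. Then \eqref{coer} gives, for a.e. $t$,
\begin{equation}\label{final}
\|\bt(t)-\theta^\ep(t)\|_{L^1}^2\leq CL(t)\,b^\gamma.
\end{equation}
Letting $\ep\to0$ we obtain \eqref{stab}, and in particular uniqueness.

It remains to treat $\bt=\theta_\nu$. Its $L^1$ and $L^\infty$ norms do not increase in time, so $M$ can be taken independent of $\nu$. The equation for $\bt$ was used only to derive \eqref{evol}. Now we multiply the viscous equation by $\beta'(\theta_\nu-S)\in L^2(0,T;H^1)$, for $h>0$. In the evolution of $\int\beta(\theta_\nu-S)dx$ there is one new term, namely
$$
-\nu\int\beta''(\theta_\nu-S)\,\nabla(\theta_\nu-S)\cdot\nabla\theta_\nu\,dx
\leq\frac\nu4\int\beta''(\theta_\nu-S)|\nabla S|^2dx.
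$$
By \eqref{derS} we have $|\nabla S|^2\leq C\ep^{-1}S_h$, and $\int_0^1\beta''(\theta_\nu-S)S_h\,dh\leq1$. Since $S$ vanishes for $|x|\geq R+2$, the integral of the new term in $h$ is at most $C\nu/\ep$, uniformly in $\beta$. The case $h<0$ is the same.

Hence \eqref{final} holds with $b=\|\theta_0-\theta_0^\ep\|_{L^1}+a_\ep+C\nu T/\ep$. We integrate it in time, let $\nu\to0$, and then let $\ep\to0$. This gives $\theta_\nu\to\theta$ in $L^2(0,T;L^1)$.\fin

\section{Uniqueness without the entropy condition}

In this section we prove Theorem \ref{uncond}. We follow the commutator method of Constantin, E and Titi \cite{CET}, which was applied to the renormalization of active scalars in \cite{AW}. A jump has exactly the critical regularity, so an additional cancellation is needed. It comes from the continuity of the normal velocity, as in the work of De Rosa and Inversi \cite{DI} on Euler flows in $BV\cap L^\infty$. Here the velocity need not be bounded or of bounded variation.

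For $f\in\mathcal B$ and $u=K*f$ define $\Pi_\ep=\nabla f^\ep\cdot\tau_\ep$, where
\begin{align}
\begin{split}\label{tau}
\tau_\ep(x)&=(uf)^\ep(x)-u^\ep(x)f^\ep(x)\\
&=\frac12\iint\varphi_\ep(x-z)\varphi_\ep(x-z')\,(u(z)-u(z'))(f(z)-f(z'))\,dzdz'.
\end{split}
\end{align}
By \eqref{CZ}, $\|u\|_{\mathcal B}\leq C\|f\|_{\mathcal B}$. The inequalities of Minkowski and H\"older then give
\begin{equation}\label{cet}
\|\nabla f^\ep\|_{L^3}\leq C\ep^{-2/3}\|f\|_{\mathcal B},\qquad
\|\tau_\ep\|_{L^{3/2}}\leq C\ep^{2/3}\|f\|_{\mathcal B}^2,\qquad
\|\Pi_\ep\|_{L^1}\leq C\|f\|_{\mathcal B}^3.
\end{equation}

\begin{lemma}\label{flux}
If $f\in X$, then $\|\Pi_\ep\|_{L^1}\to0$ as $\ep\to0$.
\end{lemma}

\emph{Proof:} The argument for \eqref{cet} shows that $\Pi_\ep$ is the diagonal of a trilinear map from $\mathcal B^3$ to $L^1$, bounded uniformly in $\ep$. By density we may assume $f\in BV\cap L^\infty$. Write $\nabla f=N|\nabla f|$, and let
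$$
m_\ep(g,y)=\inf_{c\in\R}\|g(y+\ep\,\cdot)-c\|_{L^2(B(0,2))}.
$$
From \eqref{tau} we obtain
\begin{align}
\begin{split}\label{Pi}
\|\Pi_\ep\|_{L^1}&\leq\iint\varphi_\ep(x-y)\,|N(y)\cdot\tau_\ep(x)|\,dx\,d|\nabla f|(y)\\
&\leq C\int m_\ep(f,y)\,m_\ep(N(y)\cdot u,y)\,d|\nabla f|(y).
\end{split}
\end{align}
Put $f_{y,\ep}=f(y+\ep\,\cdot)$, so that $u(y+\ep\,\cdot)=K*f_{y,\ep}$. By \eqref{kernels}, for every $\lambda\geq1$,
\begin{equation}\label{blow}
m_\ep(N(y)\cdot u,y)\leq\|N(y)\cdot K_{\leq\lambda}*f_{y,\ep}\|_{L^2(B(0,2))}+C\|f\|_{L^\infty}/\lambda.
\end{equation}
Taking $\lambda=1$ and using \eqref{CZ}, we see that the last integrand in \eqref{Pi} is at most $C\|f\|_{L^\infty}^2$. It is therefore enough to prove that it tends to zero for $|\nabla f|$-a.e. $y$.

We use the structure theorem for $BV$ functions \cite[Lemma 3.76, Theorems 3.77 and 3.78]{AFP}. For $|\nabla f|$-a.e. $y$, the functions $f_{y,\ep}$ converge in $L^1_{loc}$ to a limit $f^*$ which is either constant, or constant on each side of the line $\{z\cdot N(y)=0\}$. Since $f$ is bounded, the convergence also holds in $L^2_{loc}$. In both cases $N(y)\cdot\nabla^\perp f^*=0$, and hence
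$$
N(y)\cdot K_{\leq\lambda}*f_{y,\ep}\longrightarrow k_{\leq\lambda}*\big(N(y)\cdot\nabla^\perp f^*\big)=0\qquad\mbox{in }L^2(B(0,2)).
$$
We conclude by letting $\ep\to0$ and then $\lambda\to\infty$ in \eqref{blow}.\fin

\emph{Proof of Theorem \ref{uncond}:} Let $\tau_\ep$ and $\Pi_\ep$ correspond to $f=\bt(t)$. The mollified equation is $\bt^\ep_t+\bu^\ep\cdot\nabla\bt^\ep=-\dv\tau_\ep$, with datum $\bt_0^\ep$. For $\beta\in C^2(\R)$ it gives
$$
\p_t\beta(\bt^\ep)+\dv\big(\bu^\ep\beta(\bt^\ep)+\beta'(\bt^\ep)\tau_\ep\big)=\beta''(\bt^\ep)\,\Pi_\ep.
$$
By \eqref{cet}, $\tau_\ep\to0$ in $L^{3/2}(\R^2\times(0,T))$. By \eqref{cet}, Lemma \ref{flux} and dominated convergence in time, $\Pi_\ep\to0$ in $L^1(\R^2\times(0,T))$. Since $\bt^\ep$ is uniformly bounded, and $\bt^\ep\to\bt$ and $\bu^\ep\to\bu$ in $L^2$, we obtain \eqref{entropy} with equality. A general convex $\beta$ follows by locally uniform approximation.

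Finally,
$$
\|f(\cdot+z)-f\|_{L^3}^3\leq4\|f\|_{L^\infty}^2\,|z|\,|\nabla f|(\R^2),
$$
so every weak solution in $L^1(0,T;BV)$ satisfies the hypotheses. If $\bt$ is compactly supported and satisfies \eqref{H}, then Lemma \ref{moll} and \eqref{global} give $\|\nabla\bt^\ep(t)\|_{L^1}\leq CL(t)$ uniformly in $\ep\leq1/2$. Therefore $\bt\in L^1(0,T;BV)$.\fin

\end{document}
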